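\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short proof of higher regularity\\ for a widely degenerate parabolic equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Gentile and Passarelli di Napoli on the higher differentiability of weak solutions to
\[
u_t-\Div\left((|Du|-1)_+^{p-1}\frac{Du}{|Du|}\right)=f,\qquad p\ge2,\quad f\in L^2_\loc .
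\]
The a priori estimate is reduced to a pointwise inequality for symmetric matrices, and the comparison with the approximating problems takes one line. No earlier regularity theorem is used. The argument gives a sharper estimate, and it also yields $Du\in L^{p+4/n}_\loc$.
\end{abstract}

\noindent{\small\textbf{Key words.} Widely degenerate equations. Higher differentiability. Vanishing viscosity.}

\smallskip
\noindent{\small\textbf{AMS Classification.} 35B45, 35B65, 35K65}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain. This note concerns the equation
\begin{equation}\label{eq}
u_t-\Div\left((|Du|-1)_+^{p-1}\frac{Du}{|Du|}\right)=f\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
a model of gas filtration \cite{AP} whose stationary form occurs in congested transport \cite{BCS}. There is no diffusion where $|Du|\le1$, so one seeks derivatives only for functions of $Du$ that vanish on this set.

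For non-degenerate problems with $p$-growth we refer to Duzaar, Mingione and Steffen \cite{DMS}, and for the parabolic $p$-Laplacian with data in $L^2$ to Cianchi and Maz'ya \cite{CM}. Equation \eqref{eq} was studied with Sobolev data by Ambrosio and Passarelli di Napoli \cite{AP}, and with Besov data (or $L^2$ data, if $p=2$) by Ambrosio \cite{Amb}. Gentile and Passarelli di Napoli \cite[Theorem 1.1]{GP} showed that $f\in L^2_\loc$ suffices for all $p\ge2$, if one stays at a positive distance from the degeneracy set. We prove their theorem in the following form.

\begin{thm}\label{T1}
Let $n\ge2$, $p\ge2$, $f\in L^2_\loc(\Omega_T)$, and let
$u\in C^0(0,T;L^2(\Omega))\cap L^p_\loc(0,T;W^{1,p}_\loc(\Omega))$
solve \eqref{eq} weakly. For $\delta\in(0,1)$ put
\[
\mathcal G_\delta(t)=\int_0^t\frac{s(s+\delta)^{\frac{p-2}{2}}}{\sqrt{1+\delta+s^2}}\,ds,\qquad t\ge0 .
\]
Then $\mathcal G_\delta((|Du|-1-\delta)_+)\in L^2_\loc(0,T;W^{1,2}_\loc(\Omega))$, and on every cylinder $Q_R\Subset\Omega_T$
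\begin{equation}\label{main}
\int_{Q_{R/2}}\big|D\big[\mathcal G_\delta((|Du|-1-\delta)_+)\big]\big|^2dz
\le c(n,p)\left[\frac1{R^2}\int_{Q_R}|Du|^p\,dz+\delta^{2-p}\int_{Q_R}f^2\,dz\right].
\end{equation}
\end{thm}

The estimate of \cite{GP} bounds the same integral, taken over $Q_{R/16}$, by
\begin{equation}\label{old}
\frac{c(n,p)}{R^2\delta^2}\left[\int_{Q_R}(|Du|^p+1)\,dz+\frac1{\delta^p}\int_{Q_R}f^2\,dz\right].
\end{equation}
It follows from \eqref{main} whenever $R\le\delta^{-2}$, and in particular for $R<1$, the standing assumption of \cite[Section 3]{GP}. For arbitrary $R$ it follows with the extra factor $\max\{1,R^2\}$. Without such a factor it is false for large $R$ (Remark \ref{large}). We also recover the higher integrability result \cite[Theorem 1.2]{GP}.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, $Du\in L^{p+4/n}_\loc(\Omega_T)$, and on every $Q_R\Subset\Omega_T$
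\[
\int_{Q_{R/2}}|Du|^{p+\frac4n}dz\le c(n,p)\left[\frac1{R^2}\int_{Q_R}(1+|Du|^p)\,dz+\int_{Q_R}f^2\,dz\right]^{1+\frac2n}.
\]
\end{thm}

Like \cite{GP}, we regularize, test the differenced equation with a truncation of the gradient, and pass to the limit. The simplification comes from two choices.

First, we regard the truncation as a vector field $P$ and never split its Jacobian into separate terms. The field is chosen so that the Jacobian of the flux dominates $\frac12(|\xi|-1)^{p-2}DP(\xi)$ where $P\ne0$. The diffusion then controls the whole gradient of $P(Du)$, and this one quantity bounds the cut-off term, the datum term and the integrand in \eqref{main} (Lemma \ref{key}). In \cite{GP} the positive terms containing the derivative of the truncation are discarded, and the datum is then handled by a special Young-type inequality and a further limit.

Second, we add only the viscosity $\eps\Delta u$ and leave $f$ unchanged, so that $f$ cancels from the comparison estimate. This removes the parabolic interpolation argument from that step, and the vector inequalities of \cite{BCS,BDGP} are not needed either. The second-order regularity of the approximations, which \cite{GP} takes from \cite{DMS,AP}, is proved here from the same identity as the main estimate. Apart from basic Sobolev space theory, we quote only the existence theorem for monotone parabolic equations.

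These choices have precedents. Multipliers built from powers of $(|\xi|-1)_+/|\xi|$ are used by Ambrosio, Grimaldi and Passarelli di Napoli \cite{AGP}; see also \cite{Amb}. The result closest to Lemma \ref{key} is due to Kim \cite[Lemma 2.2]{Kim}. For the elliptic equation, Kim keeps the full differentiated energy and uses it to bound the divergence of the test field, treating separately the components of the Hessian and the small and large values of $|\xi|-1$. Inequalities for the product of a positive and a symmetric matrix underlie the work of Guarnotta and Mosconi \cite{GM} on uniformly elliptic problems. The linear viscosity is used for elliptic systems in \cite{BDGP}.

\section{Notations and preliminaries}

We write $z=(x,t)$ and $Q_R=B_R(x_0)\times(t_0-R^2,t_0)$. The symbol $D$ denotes the gradient in $x$, or in $\xi$ for functions of $\xi\in\R^n$. Matrices carry the Frobenius norm, and symmetric matrices are ordered as quadratic forms. Constants $c$ depend only on $n$ and $p$. Constants $C$, and those implicit in the two-sided bound $\approx$, may also depend on $\eps$ and on a cut-off function, but never on the increment $h$. We set
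\[
w(\xi)=(|\xi|-1)_+,\qquad H(\xi)=w(\xi)^{p-1}\frac{\xi}{|\xi|},\qquad A_\eps(\xi)=H(\xi)+\eps\xi\qquad(0<\eps\le1),
\]
with $H(0)=0$. A weak solution of \eqref{eq} satisfies $u_t-\Div H(Du)=f$ in distributions.

The following existence theorem is classical; see \cite[Chapters 2 and 3]{Lions} or \cite[Chapter 32]{Zeidler}.

\begin{thm}\label{exist}
Let $Q=B_R\times(t_1,t_2)$, $p\ge2$ and $p'=p/(p-1)$. Let $\mathcal A:Q\times\R^n\to\R^n$ be measurable in $z$, and continuous and monotone in $\xi$. Suppose that, for some $\Lambda>0$ and $g\in L^1(Q)$,
\[
|\mathcal A(z,\xi)|^{p'}\le\Lambda|\xi|^p+g(z),\qquad\langle\mathcal A(z,\xi),\xi\rangle\ge\Lambda^{-1}|\xi|^p-g(z).
\]
Then $y_t=\Div\mathcal A(z,Dy)$ has a solution $y\in C^0([t_1,t_2];L^2(B_R))\cap L^p(t_1,t_2;W^{1,p}_0(B_R))$ with $y(\cdot,t_1)=0$, and
\[
\int_Q\langle\mathcal A(z,Dy),Dy\rangle\,dz=-\tfrac12\|y(\cdot,t_2)\|_{L^2}^2\le0 .
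\]
\end{thm}

\subsection{Difference quotients}

Let $\Delta_{i,h}g(x,t)=(g(x+he_i,t)-g(x,t))/h$ and $1<q<\infty$. We use the following standard facts \cite[Chapter 8]{Giusti}, for $g\in L^q_\loc$. If $\Delta_{i,h}g$ stays bounded in $L^q_\loc$ as $h\downarrow0$, then $D_ig\in L^q_\loc$. If $D_ig\in L^q_\loc$, then $\Delta_{i,h}g\to D_ig$ strongly in $L^q_\loc$ as $h\to0$. If moreover $g$ has compact support, then $\|\Delta_{i,h}g\|_{L^q}\le\|D_ig\|_{L^q}$.

\subsection{Auxiliary functions and a matrix inequality}

The Jacobian of a radial field $\phi(|\xi|)\nu$, where $\nu=\xi/|\xi|$, is symmetric. Its eigenvalues are $\phi'(|\xi|)$ on $\nu$ and $\phi(|\xi|)/|\xi|$ on $\nu^\perp$. Thus $DA_\eps=\eps I$ for $|\xi|<1$, and for $|\xi|>1$ the eigenvalues of $DA_\eps$ are
\begin{equation}\label{eigA}
\eps+(p-1)w^{p-2}\qquad\text{and}\qquad\eps+\Big(1-\frac1{|\xi|}\Big)w^{p-2}.
\end{equation}
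All of them are $\approx(1+|\xi|)^{p-2}$. Likewise, for $V(\xi)=(1+|\xi|^2)^{\frac{p-2}4}\xi$ the eigenvalues of $DV$ are $\approx(1+|\xi|)^{\frac{p-2}2}$. Integration along the segment from $\xi$ to $\xi+\zeta$ gives the familiar bounds
\begin{equation}\label{incr}
\begin{split}
\langle A_\eps(\xi+\zeta)-A_\eps(\xi),\zeta\rangle&\approx|A_\eps(\xi+\zeta)-A_\eps(\xi)|\,|\zeta|\\
&\approx|V(\xi+\zeta)-V(\xi)|^2\approx(1+|\xi|+|\zeta|)^{p-2}|\zeta|^2 .
\end{split}
\end{equation}
(On the quarter of the segment next to its endpoint of larger modulus, the modulus is at least $(|\xi|+|\zeta|)/6$.)

Now fix $\delta\in(0,1)$, put $k=1+\delta$, and define
\[
\Psi(\xi)=\int_0^{|\xi|}\frac{(s-k)_+^2}{s}\,ds,\qquad P=D\Psi,\qquad G(\xi)=\mathcal G_\delta((|\xi|-k)_+).
\]
These functions vanish for $|\xi|\le k$. For $|\xi|>k$ we have
\begin{equation}\label{DP}
P(\xi)=\theta^2\xi,\qquad DP(\xi)=\theta^2I+2\theta(1-\theta)\,\nu\otimes\nu,\qquad\text{where }\theta=1-\frac{k}{|\xi|}.
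\end{equation}
Hence $P$ is $C^1$ on $\R^n$ with bounded Jacobian, $|P|\le w$ and $0\le\Psi\le w^2$. Also $G$ is $C^1$, because $\mathcal G_\delta'(0)=0$.

\begin{lemma}\label{key}
Let $|\xi|>k$ and $0<\eps\le\delta^{p-2}$, and let $M$ be a symmetric matrix. Put
\[
a=DA_\eps(\xi),\qquad b=DP(\xi),\qquad w=w(\xi),\qquad X=w^{\frac{p-2}2}|Mb| .
\]
Then
\begin{equation}\label{coer}
\tr(aMbM)\ge\tfrac12X^2,
\end{equation}
and
\begin{equation}\label{three}
|aMP(\xi)|\le p\,w^{\frac p2}X,\qquad|\tr(Mb)|\le\sqrt n\,\delta^{\frac{2-p}2}X,\qquad|M\,DG(\xi)|\le2X .
\end{equation}
\end{lemma}

\begin{proof}
Since $w>\delta$, formulas \eqref{eigA} and \eqref{DP} give
\[
\theta w^{p-2}I\le a\le p\,w^{p-2}I,\qquad0\le b\le2\theta I .
\]
In particular $MbM\ge0$ and $\theta b\ge\frac12b^2$. Therefore
\[
\tr(aMbM)\ge\theta w^{p-2}\tr(MbM)\ge\tfrac12w^{p-2}\tr(Mb^2M)=\tfrac12X^2 .
\]
Next, $b\nu=\theta(2-\theta)\nu$, so that $\theta|M\nu|\le|Mb|$. As $P(\xi)=(|\xi|-k)\theta\nu$ and $|\xi|-k\le w$, the first bound in \eqref{three} follows. The second follows from $|\tr(Mb)|\le\sqrt n|Mb|$ and $w>\delta$. For the third, let $s=|\xi|-k=\theta|\xi|$. Since $k\le2$, we have $|\xi|^2\le2k^2+2s^2\le4(k+s^2)$, and so
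\[
|M\,DG(\xi)|=\frac{s\,w^{\frac{p-2}2}}{\sqrt{k+s^2}}\,|M\nu|\le2w^{\frac{p-2}2}\theta|M\nu|\le2X .\qedhere
\]
\end{proof}

\section{The regularization}

Fix $Q_R\Subset\Omega_T$ and $0<\eps\le\delta^{p-2}$. By \eqref{incr} and Young's inequality, Theorem \ref{exist} applies on $Q_R$ to $\mathcal A(z,\xi)=A_\eps(Du(z)+\xi)-H(Du(z))$. Let $y$ be the resulting solution and put $u^\eps=u+y$. Then $u^\eps$ and $Du^\eps$ belong to $L^p(Q_R)$, and
\begin{gather}
u^\eps_t-\Div A_\eps(Du^\eps)=f\quad\text{in }Q_R,\label{app}\\
\int_{Q_R}\langle A_\eps(Du^\eps)-H(Du),Du^\eps-Du\rangle\,dz\le0.\label{energy}
\end{gather}

For small $h>0$ write
\[
W_h=(\Delta_{1,h}u^\eps,\dots,\Delta_{n,h}u^\eps),\qquad S_{i,h}=\Delta_{i,h}[A_\eps(Du^\eps)] .
\]
By \eqref{app}, $\partial_t(W_h)_i-\Div S_{i,h}=\Delta_{i,h}f$ away from the lateral boundary. Let $\eta\in C_0^\infty(Q_R)$ with $0\le\eta\le1$, and let $\Phi\in C^2(\R^n)$ have bounded Hessian. Testing this system with $\varphi=\eta^2(D\Phi)(W_h)$ gives
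\begin{equation}\label{id}
\sum_{i=1}^n\int_{Q_R}\big(\langle S_{i,h},D\varphi_i\rangle+f\,\Delta_{i,-h}\varphi_i\big)\,dz=\int_{Q_R}\Phi(W_h)\,\partial_t(\eta^2)\,dz .
\end{equation}
To justify the test, convolve the system with a space-time mollifier $\rho_\sigma$, multiply by $\eta^2(D\Phi)(W_h*\rho_\sigma)$ and integrate by parts. Since $D\Phi$ is $C^1$ and Lipschitz, these multipliers converge to $\varphi$ in $L^p$ together with their spatial gradients. As $S_{i,h}$ and $f$ lie in $L^{p'}$, we may let $\sigma\to0$.

We use \eqref{id} twice. The first use is the usual difference quotient argument, with $\eps$ fixed. Let $M_h$ be the matrix with columns $\Delta_{i,h}Du^\eps$, and put
\[
\mu_h=1+|Du^\eps|+h|M_h|,\qquad E_h=\mu_h^{p-2}|M_h|^2,\qquad L_h=\mu_h^{p-2}|W_h|^2 .
\]
As $h\to0$, we have $W_h\to Du^\eps$ and $\mu_h\to1+|Du^\eps|$ in $L^p_\loc(Q_R)$. Hence $L_h$ converges in $L^1_\loc(Q_R)$. Apply \eqref{incr} with $\xi=Du^\eps$ and $\zeta=hM_he_i$, using the longest column of $M_h$ for the lower bounds. This gives
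\begin{equation}\label{disc}
\sum_i\langle S_{i,h},M_he_i\rangle\approx\sum_i|\Delta_{i,h}[V(Du^\eps)]|^2\approx E_h,\qquad|S_{i,h}|\le C\mu_h^{p-2}|M_h| .
\end{equation}

\begin{lemma}\label{qual}
We have $D^2u^\eps\in L^2_\loc(Q_R)$, and $E_h$ is locally equi-integrable along any sequence $h\to0$.
\end{lemma}

\begin{proof}
Take $\Phi(\xi)=\frac12|\xi|^2$ in \eqref{id}, so that $D\varphi_i=\eta^2M_he_i+2\eta(W_h)_iD\eta$. The numbers $\mathcal E=\int\eta^2E_h\,dz$ and $\mathcal L=\int_{\supp\eta}L_h\,dz$ are finite. From \eqref{disc}, $\mu_h\ge1$ and $\|\Delta_{i,-h}\varphi_i\|_{L^2}\le\|D\varphi_i\|_{L^2}$ we get
\[
\mathcal E\le C\Big(\sqrt{\mathcal E\mathcal L}+\|f\|_{L^2(Q_R)}\big(\sqrt{\mathcal E}+\sqrt{\mathcal L}\big)+\mathcal L\Big).
\]
Thus $\mathcal E\le C(\mathcal L+\|f\|^2_{L^2(Q_R)})$, which stays bounded as $h\to0$. By $|M_h|^2\le E_h$ and \eqref{disc}, both $Du^\eps$ and $V(Du^\eps)$ have spatial derivatives in $L^2_\loc(Q_R)$. The quotients $\Delta_{i,h}[V(Du^\eps)]$ then converge strongly in $L^2_\loc(Q_R)$, and \eqref{disc} gives the equi-integrability.
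\end{proof}

\subsection{The uniform estimate}

\begin{lemma}\label{unif}
Let $w_\eps=w(Du^\eps)$. Then
\begin{equation}\label{apriori}
\begin{split}
\esssup_{t_0-R^2/4<\tau<t_0}\int_{B_{R/2}}\Psi(Du^\eps(x,\tau))\,dx&+\int_{Q_{R/2}}|D[G(Du^\eps)]|^2dz\\
&\le\frac c{R^2}\int_{Q_R}(w_\eps^2+w_\eps^p)\,dz+c\,\delta^{2-p}\int_{Q_R}f^2\,dz .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Take $\Phi=\Psi$ in \eqref{id}, so that
\[
D\varphi_i=\eta^2M_h\,DP(W_h)e_i+2\eta P_i(W_h)D\eta .
\]
Let $h\to0$ along a sequence for which $W_h\to Du^\eps$ and $M_h\to M:=D^2u^\eps$ almost everywhere. Write $a$, $b$, $P$ for the values of $DA_\eps$, $DP$, $P$ at $Du^\eps$. Where $|Du^\eps|>1$, the field $A_\eps$ is differentiable at $Du^\eps$, and so $S_{i,h}\to aMe_i$. Where $|Du^\eps|\le1$, we eventually have $|W_h|<k$, and so $D\varphi_i=0$. Moreover $|\langle S_{i,h},D\varphi_i\rangle|\le C(E_h+L_h)$ by \eqref{disc}, so Lemma \ref{qual} allows us to apply Vitali's theorem to this term. Also $\varphi\to\eta^2P$ in $L^2$ together with its spatial gradient, whence $\sum_i\Delta_{i,-h}\varphi_i\to\Div(\eta^2P)$ in $L^2$. Finally $\Psi(W_h)\to\Psi(Du^\eps)$ in $L^1_\loc$. We obtain
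\begin{multline*}
\int_{\{|Du^\eps|>k\}}\Big(\eta^2\tr(aMbM)+2\eta\langle aMP,D\eta\rangle+\eta^2f\tr(Mb)+2\eta f\langle P,D\eta\rangle\Big)dz\\
=\int_{Q_R}\Psi(Du^\eps)\,\partial_t(\eta^2)\,dz .
\end{multline*}

Let $X$ be as in Lemma \ref{key} where $|Du^\eps|>k$, and let $X=0$ elsewhere. By \eqref{coer}, the first term on the left is at least $\frac12\eta^2X^2$. By \eqref{three} and $|P|\le w_\eps$, the other three add up in absolute value to at most
\[
\eta X\Big(2p\,w_\eps^{\frac p2}|D\eta|+\sqrt n\,\delta^{\frac{2-p}2}|f|\Big)+2|f|\,w_\eps|D\eta| .
\]
Young's inequality gives
\begin{equation}\label{cacc}
\frac14\int_{Q_R}\eta^2X^2dz-\int_{Q_R}\Psi(Du^\eps)\,\partial_t(\eta^2)\,dz\le c\int_{Q_R}\Big((w_\eps^2+w_\eps^p)|D\eta|^2+\delta^{2-p}f^2\Big)dz .
\end{equation}
In particular $X\in L^2_\loc(Q_R)$. By the chain rule on almost every line parallel to a spatial axis, and by \eqref{three}, the function $G(Du^\eps)$ has a weak spatial gradient with $|D[G(Du^\eps)]|\le2X$.

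It remains to choose $\eta=\eta_0(x,t)\chi(t)$. Here $0\le\eta_0\le1$ is smooth, equals $1$ on $Q_{R/2}$, vanishes near the bottom and the lateral boundary of $Q_R$, and satisfies $|D\eta_0|^2+|\partial_t\eta_0|\le c/R^2$. The function $\chi$ decreases smoothly from $1$ to $0$ on a short interval $[\tau,\tau+\sigma]$ with $\tau+\sigma<t_0$. For almost every $\tau$, the term $-\int\Psi(Du^\eps)\eta_0^2\,\partial_t(\chi^2)\,dz$ tends to $\int_{B_R\times\{\tau\}}\eta_0^2\Psi(Du^\eps)\,dx$ as $\sigma\to0$. The term containing $\partial_t(\eta_0^2)$ is bounded by means of $0\le\Psi(Du^\eps)\le w_\eps^2$. So \eqref{cacc} implies \eqref{apriori}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1: comparison.}
By the Cauchy--Schwarz inequality and $p\ge2$,
\[
\langle H(\xi)-H(\zeta),\xi-\zeta\rangle\ge\big(w(\xi)^{p-1}-w(\zeta)^{p-1}\big)(|\xi|-|\zeta|)\ge|w(\xi)-w(\zeta)|^p .
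\]
Put $w_0=w(Du)$. Then \eqref{energy} gives
\begin{equation}\label{comp}
\int_{Q_R}|w_\eps-w_0|^p\,dz\le\eps\int_{Q_R}\langle Du^\eps,Du-Du^\eps\rangle\,dz\le\frac\eps4\int_{Q_R}|Du|^2dz .
\end{equation}

\textbf{Step 2: passage to the limit.}
Both $G(\xi)$ and $\Psi(\xi)$ are continuous functions of $w(\xi)$ alone, with $0\le G\le w^{p/2}$ and $0\le\Psi\le w^2$. Hence \eqref{comp} implies that $G(Du^\eps)\to G(Du)$ in $L^2(Q_R)$ and $\Psi(Du^\eps)\to\Psi(Du)$ in $L^1(Q_R)$ as $\eps\to0$. It also implies that the right-hand side of \eqref{apriori} converges. By weak compactness and lower semicontinuity, $D[G(Du)]\in L^2(Q_{R/2})$, and \eqref{apriori} holds with $u$ and $w_0$ in place of $u^\eps$ and $w_\eps$. Since $w_0^2+w_0^p\le2|Du|^p$, this proves \eqref{main}. The open cylinders $Q_{R/2}$ with $Q_R\Subset\Omega_T$ cover $\Omega_T$, so $G(Du)\in L^2_\loc(0,T;W^{1,2}_\loc(\Omega))$.
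\end{proof}

\begin{remark}\label{large}
The function $u=4x_1+\sin x_1$ solves \eqref{eq} on any domain, with the bounded datum $f=-D_1[(3+\cos x_1)^{p-1}]$. Here $G(Du)$ is smooth, periodic and non-constant. For fixed $\delta$ and large $R$, the integral of $|D[G(Du)]|^2$ over $Q_{R/16}$ is therefore of order $R^{n+2}$, while \eqref{old} is of order $R^n$. So the bound \eqref{old}, unlike \eqref{main}, cannot hold for all radii with a constant depending only on $n$ and $p$.
\end{remark}

\section{Proof of Theorem \ref{T2}}

We use the standard interpolation argument, as in \cite{DMS,GP}.

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\delta=\frac12$. Let $g=G(Du)$ and $B=B_{R/2}$, and let $K$ be the quantity in square brackets in the statement, so that $R^n\le cK$. The definitions of $G$ and $\Psi$ give
\[
G(\xi)\le|\xi|^{\frac p2}\le c\,(1+G(\xi)),\qquad|\xi|^2\le c\,(1+\Psi(\xi)).
\]
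We showed in Step 2 that \eqref{apriori} holds for $u$. Consequently
\[
\esssup_{t_0-R^2/4<t<t_0}\int_Bg^{\frac4p}\,dx+\int_{Q_{R/2}}\Big(|Dg|^2+\frac{g^2}{R^2}\Big)dz\le cK .
\]
On almost every time slice, apply the embedding $W^{1,\frac{2n}{n+2}}(B)\subset L^2(B)$ to $g^{1+\frac4{np}}$, and then H\"older's inequality:
\[
\int_Bg^{2+\frac8{np}}dx\le c\,\Big\|g^{\frac4{np}}\Big(|Dg|+\frac gR\Big)\Big\|^2_{L^{\frac{2n}{n+2}}(B)}
\le c\Big(\int_Bg^{\frac4p}dx\Big)^{\frac2n}\int_B\Big(|Dg|^2+\frac{g^2}{R^2}\Big)dx .
\]
The time integral of the right-hand side is at most $cK^{1+\frac2n}$. The theorem follows, because $|Du|^{p+\frac4n}\le c\,(1+g^{2+\frac8{np}})$ and $|Q_{R/2}|\le cK^{1+\frac2n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} P. Ambrosio, \emph{Sharp Sobolev regularity for widely degenerate parabolic equations}, Calc. Var. Partial Differential Equations 64, article 32; arXiv:2407.05432.

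\bibitem{AGP} P. Ambrosio, A. G. Grimaldi, A. Passarelli di Napoli, \emph{On the second-order regularity of solutions to widely singular or degenerate elliptic equations}, Ann. Mat. Pura Appl. 205 (2026), 327--364.

\bibitem{AP} P. Ambrosio, A. Passarelli di Napoli, \emph{Regularity results for a class of widely degenerate parabolic equations}, Adv. Calc. Var., doi:10.1515/acv-2022-0062.

\bibitem{BDGP} V. B\"ogelein, F. Duzaar, R. Giova, A. Passarelli di Napoli, \emph{Higher regularity in congested traffic dynamics}, Math. Ann. 385 (2023).

\bibitem{BCS} L. Brasco, G. Carlier, F. Santambrogio, \emph{Congested traffic dynamics, weak flows and very degenerate elliptic equations}, J. Math. Pures Appl. 93 (2010), 652--671.

\bibitem{CM} A. Cianchi, V. Maz'ya, \emph{Second-order regularity for parabolic $p$-Laplace problems}, arXiv:1810.08153.

\bibitem{DMS} F. Duzaar, G. Mingione, K. Steffen, \emph{Parabolic systems with polynomial growth and regularity}, Mem. Amer. Math. Soc. 214 (2011).

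\bibitem{GP} A. Gentile, A. Passarelli di Napoli, \emph{Higher regularity for weak solutions to degenerate parabolic problems}, Calc. Var. Partial Differential Equations 62 (2023), doi:10.1007/s00526-023-02564-w. Statements are quoted from arXiv:2301.11795.

\bibitem{Giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GM} U. Guarnotta, S. Mosconi, \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, arXiv:2105.12546.

\bibitem{Kim} S. Kim, \emph{Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations}, arXiv:2612.09698.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Zeidler} E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/B: Nonlinear Monotone Operators}, Springer, 1990.

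\end{thebibliography}
\end{document}
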